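# Short proofs for margin-adaptive model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot and Bartlett showed that penalized empirical minimization over nested models adapts to a margin condition that changes from one model to the next, and that this can be impossible without nesting. We give short proofs of both theorems at full strength. The oracle inequality comes from one three-term decomposition and uses the margin condition of the comparison model alone. For local Rademacher penalties, an observation on sublevel sets replaces the variance lemmas of the original argument and improves the leading constant. The lower bound is one application of the Cauchy–Schwarz inequality. The only results quoted are Bernstein's inequality and, for Rademacher penalties, Talagrand's inequality and symmetrization.

*Keywords:* empirical minimization; local Rademacher complexity; margin condition; model selection; oracle inequalities.

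## 1. Introduction

This note is about choosing among several models when the noise level that matters depends on the model. We describe the question for binary classification, and move to general bounded losses in Section 2.

Given $n$ independent copies of a pair $(X,Y)\in\mathcal X\times\{0,1\}$, one looks for a classifier whose probability of error is close to the smallest possible. The difference between the two is the *excess risk*. A *model* is a set of classifiers, and minimizing the training error in each model produces one candidate per model.

### 1.1. Margin condition

In a Vapnik–Chervonenkis class, the estimation error is of order $n^{-1/2}$ in the worst case. It can be much smaller under the margin condition of Mammen and Tsybakov [8], which controls the variance of the excess loss by its mean. The condition is called *local* when it is imposed on one model only. A small model may satisfy a much stronger local condition than a large one.

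### 1.2. Adaptive model selection

A selection rule is *strongly margin adaptive*, in the terminology of Arlot and Bartlett [1], if it competes with every model at the rate allowed by that model's own margin condition, without knowing these conditions. The rules studied here minimize the training error plus a penalty.

### 1.3. Related results

Koltchinskii [7] introduced the form of local Rademacher complexity used below. His results for model-dependent margin conditions require either that the conditions be known or that some model contain the optimal predictor. Arlot and Bartlett removed both requirements for nested models ([1], Theorem 1 and Corollary 1). They also showed that nesting cannot simply be dropped ([1], Theorem 2). We know of no other proofs of these statements.

Bartlett [2] had already exploited nesting; his result is also stated as Theorem 2.1 of [4]. He assumes that empirical and true excess risks within each model are comparable, up to errors $\epsilon_k$ that increase with the model. The penalty $7\epsilon_k/2$ then gives an oracle inequality with leading constant one and remainder $9\epsilon_k$. This does not give the inequalities of [1], but we borrow the idea of comparing two candidates inside the larger of their models.

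### 1.4. Results of this note

Our statements are numbered as in [1], and each contains its counterpart there.

Theorem 1 is the main oracle inequality. In [1] it is deduced from an auxiliary theorem for arbitrary collections, whose remainder is a supremum over all models. That supremum is bounded by inverting the margin functions and comparing their conjugates across models. We keep the use of Bernstein's inequality and the distinction between smaller and larger models, and dispense with the other steps.

Corollary 1 treats local Rademacher penalties. Its original proof rests on two lemmas relating complexities to variances, and on three results of [7]. We need no such relation, and we prove the required properties of the complexities directly.

Theorem 2 is the lower bound. We use the example of [1] with a different parameter, and replace its analysis by a single inequality.

Section 2 fixes notation. Sections 3 and 4 state the upper and lower bounds, Section 5 comments on the arguments, and Section 6 contains the proofs.

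## 2. The empirical minimization framework

Let $\xi_1,\dots,\xi_n$ be independent with law $P$, and let $P_n$ be their empirical measure. Let $\mathcal F$ be a class of measurable functions with values in $[0,1]$, and let $f^\star$ minimize $Pf$ over $\mathcal F$. Write
$$\ell(f)=P(f-f^\star)\in[0,1],\qquad \sigma(f)=\sqrt{\operatorname{var}_P(f-f^\star)}\in[0,1].$$

The models form a countable family $(\mathcal F_m)_{m\in\mathcal M}$ of subsets of $\mathcal F$. They are *nested* if any two are comparable by inclusion. Let $f_m$ and $\hat f_m$ minimize $Pf$ and $P_nf$ over $\mathcal F_m$. Given a possibly random penalty, select
$$\hat m\in\operatorname*{arg\,min}_{m\in\mathcal M}\{P_n\hat f_m+\operatorname{pen}(m)\}.\tag{1}$$
As in [1], these minimizers are assumed to exist. We make the usual measurability convention that suprema of empirical processes can be computed over countable subclasses.

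The local margin conditions are
$$\ell(f)\ge\varphi_m(\sigma(f))\qquad\text{for all }m\in\mathcal M,\ f\in\mathcal F_m,\tag{2}$$
where $\varphi_m\ge0$ and $\varphi_m(0)=0$. In [1], $\varphi_m$ is also convex and non-decreasing, which we shall not need. Set $\varphi_m^\star(x)=\sup_{y\ge0}\{xy-\varphi_m(y)\}\ge0$.

## 3. Margin adaptivity for nested models

### 3.1. General penalties

For positive numbers $t_m$ and $\varepsilon\in(0,1)$, define
$$s_m=\sqrt{\frac{2t_m}{n}},\qquad v(m)=s_m\,\sigma(f_m),\qquad \rho_m(\varepsilon)=\min\{\varepsilon\,\varphi_m^\star(s_m/\varepsilon),\ s_m\}.$$

**Theorem 1.** *Let the models be nested and satisfy (2), and let $t_{m'}\le t_m$ whenever $\mathcal F_{m'}\subset\mathcal F_m$. Let $c\in[0,1)$ and $C_1,C_2,\eta\ge0$. Suppose that, with probability at least $1-\eta$, all $m,m'\in\mathcal M$ satisfy*
$$(1-c)\operatorname{pen}(m)\ge(P-P_n)(\hat f_m-f_m)+\frac{t_m}{n}\ge0,\tag{3}$$
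$$c\operatorname{pen}(m)\ge v(m)-C_1v(m')-C_2\,\ell(f_{m'})\qquad\text{if }\mathcal F_{m'}\subset\mathcal F_m.\tag{4}$$
*Then, with probability at least $1-\eta-2\sum_me^{-t_m}$, for all $\varepsilon\in(0,1)$,*
$$\ell(\hat f_{\hat m})\le\frac1{1-\varepsilon}\inf_{m\in\mathcal M}\Big\{(1+\varepsilon+C_2+\varepsilon C_1)\,\ell(f_m)+\operatorname{pen}(m)+(1+\max\{1,C_1\})\,\rho_m(\varepsilon)+\frac{t_m}{3n}\Big\}.\tag{5}$$
*If (4) is omitted, the conclusion holds with $C_1=C_2=0$ and the infimum restricted to those $m$ for which $\mathcal F_{\hat m}\subset\mathcal F_m$.*

The proof is in Section 6.1.

**Remark 1.** Theorem 1 of [1] is (5) with $\rho_m(\varepsilon)$ replaced by the larger quantity $\min\{\varphi_m^\star(s_m/\varepsilon),s_m\}$.

### 3.2. Local Rademacher penalties

Fix $t>0$, $q>1$ and positive constants $\overline K,\widehat K,\hat c$. For $r\ge0$, the true and empirical sublevel sets are
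$$\mathcal F_m(r)=\{f\in\mathcal F_m:P(f-f_m)\le r\},\qquad \widehat{\mathcal F}_m(r)=\{f\in\mathcal F_m:P_n(f-\hat f_m)\le r\}.$$
Let $D_m(r)$ be the $L^2(P)$ diameter of the first set and $\widehat D_m(r)$ the $L^2(P_n)$ diameter of the second. (The formula for the empirical diameter in [1] is printed without its square root.) With uniform random signs $\zeta_i$, independent of each other and of the data, put
$$W_m(r)=\sup_{f,g\in\mathcal F_m(r)}|(P_n-P)(f-g)|,\qquad \widehat W_m(r)=\sup_{f,g\in\widehat{\mathcal F}_m(r)}\Big|\frac1n\sum_{i=1}^n\zeta_i\,(f-g)(\xi_i)\Big|,$$
$$U_m(r)=\overline K\Big(\mathbb EW_m(r)+D_m(r)\sqrt{\tfrac tn}+\tfrac tn\Big),\qquad \widehat U_m(r)=\widehat K\Big(\widehat W_m(\hat cr)+\widehat D_m(\hat cr)\sqrt{\tfrac tn}+\tfrac tn\Big).$$
The ideal local complexity of [7] and [1] is
$$\delta_m=\inf\Big\{\delta>0:\ U_m(r)\le\frac r{2q}\ \text{ for all }r\ge\delta\Big\}.$$
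The *local Rademacher complexity* $\hat\delta_m$ is defined in the same way from $\widehat U_m$. It can be computed without knowing $P$.

**Corollary 1.** *Consider $M$ nested models satisfying (2). Let $\overline K\ge20$, $q>1$, $0<t\le n$ and $t_m=t$, and set*
$$\beta=\big(2+\log_q(n/t)\big)Me^{-t}.$$

*(i) Suppose that, with probability at least $1-\eta$, $\operatorname{pen}(m)\ge\delta_m$ for all $m$. Then, with probability at least $1-\eta-\beta$, for all $\varepsilon\in(0,1)$,*
$$\ell(\hat f_{\hat m})\le\frac1{1-\varepsilon}\inf_{m\in\mathcal M}\Big\{(1+\varepsilon)\,\ell(f_m)+\operatorname{pen}(m)+2\rho_m(\varepsilon)+\frac t{3n}\Big\}.\tag{6}$$

*(ii) If $\hat c\ge3/2$ and $\widehat K\ge200\overline K$, then, with probability at least $1-\beta$, $\hat\delta_m\ge\delta_m$ for all $m$. Hence (i) applies with $\eta=\beta$ whenever $\operatorname{pen}(m)\ge\hat\delta_m$ for all $m$.*

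The proof is in Section 6.2.

**Remark 2.**

1. Corollary 1 of [1] assumes $\operatorname{pen}(m)\ge\frac72\delta_m$ with $\eta=L\log_q(n/t)Me^{-t}$, which forces $t\le n$. Its conclusion is (6), at the same confidence level, with $1+\varepsilon$ enlarged to $1+2/(\overline Kq)+(1+\sqrt2)\varepsilon$ and $2\rho_m(\varepsilon)$ enlarged to $(1+\sqrt2)\min\{\varphi_m^\star(s_m/\varepsilon),s_m\}$.
2. The assertion of [1] about $\operatorname{pen}(m)=\frac72\hat\delta_m$ follows from (ii), with $L=3$, when $t\le n/q$. For larger $t$ the oracle inequality is trivial, because $\hat\delta_m\ge2q\widehat Kt/n>1$.
3. Explicit rates require, in addition, upper bounds on $\hat\delta_m$ under complexity assumptions. These are separate results, given in [7], and nothing here depends on them.

## 4. Lower bound without nesting

Let $\mathcal X$ contain two distinct measurable points. Let $\mathcal F$ consist of the losses $(x,y)\mapsto\mathbf 1_{u(x)\ne y}$ of all measurable classifiers $u$. The models are $\{f_0\}$ and $\{f_1\}$, where $f_m(x,y)=\mathbf 1_{y\ne m}$. With $h_m=\ell(f_m)/\sigma^2(f_m)$, the benchmark for strong margin adaptivity in [1] is
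$$B(P)=\min_{m\in\{0,1\}}\Big\{\ell(f_m)+\sigma(f_m)\sqrt{\frac{2\ln n}{n}}+\frac{\ln n}{nh_m}\Big\}.$$

**Theorem 2.** *For each $n\ge2$ and each selection rule $\hat m$, randomized or not, there is a distribution $P$ under which*
$$\mathbb P\Big(\ell(f_{\hat m})\ge\frac{\sqrt n}{6\ln n}B(P)\Big)\ge\frac1{16}\qquad\text{and}\qquad\mathbb E\,\ell(f_{\hat m})\ge\frac{\sqrt n}{96\ln n}B(P).$$

This is Theorem 2 of [1], with explicit values for its two absolute constants. The proof is in Section 6.3.

## 5. Discussion

### 5.1. Which margin conditions are used?

To compete with model $m$, we use (2) on $\mathcal F_m$ only. If the selected model is smaller, its best element lies in $\mathcal F_m$ and is covered by that condition. If it is larger, its own penalty pays for the fluctuations. The proof in [1] uses an ordering of the functions $\varphi_m$ along the chain of models, which is not among the stated hypotheses. No such ordering is needed here.

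### 5.2. Can the leading constant be improved?

Remark 2 of [1] asks whether the leading constant for local Rademacher penalties can be brought closer to one while the procedure stays fixed. It can: in (6) it equals $(1+\varepsilon)/(1-\varepsilon)$. The extra term $2/(\overline Kq)$ in [1] arises from checking (4), and we avoid that check. When a larger model is selected and does worse than $f_m$, the function $f_m$ already lies in the sublevel set that the larger model's penalty controls.

## 6. Proofs

### 6.1. Oracle inequality (proof of Theorem 1)

We use Bernstein's inequality in the following form ([5], Theorem 2.10). If $g$ is bounded and $g-Pg\le b$, then, with probability at least $1-e^{-t}$,
$$(P_n-P)g\le\sqrt{\frac{2t\operatorname{var}_P(g)}{n}}+\frac{bt}{3n}.\tag{7}$$
Apply it to $f_m-f^\star$ with $b=1$ and to $f^\star-f_m$ with $b=2$. With probability at least $1-\eta-2\sum_me^{-t_m}$, the hypotheses on the penalty hold and, for all $m$,
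$$-v(m)-\frac{2t_m}{3n}\le(P_n-P)(f_m-f^\star)\le v(m)+\frac{t_m}{3n}.\tag{8}$$

Work on this event. Fix $m$ and $\varepsilon$, and write $k=\hat m$ and $\rho=\rho_m(\varepsilon)$. By (1),
$$P_n(\hat f_k-f_m)\le\operatorname{pen}(m)-\operatorname{pen}(k).\tag{9}$$
Decompose
$$\ell(\hat f_k)=(P-P_n)(\hat f_k-f_k)+(P-P_n)(f_k-f^\star)+P_n(\hat f_k-f^\star).$$
Bound the first term by (3), the second by (8), and the third by (9) and (8). The multiples of $t_k/n$ have a negative sum, so
$$\ell(\hat f_k)\le\ell(f_m)+\operatorname{pen}(m)+\frac{t_m}{3n}+v(m)+\big[v(k)-c\operatorname{pen}(k)\big].\tag{10}$$

For $f\in\mathcal F_m$, the quantity $s_m\sigma(f)-\varepsilon\ell(f)$ is at most $s_m$. By (2) and the definition of $\varphi_m^\star$, it is also at most $\varepsilon\varphi_m^\star(s_m/\varepsilon)$. Thus
$$s_m\sigma(f)\le\varepsilon\ell(f)+\rho\qquad\text{for all }f\in\mathcal F_m.\tag{11}$$
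In particular, $v(m)\le\varepsilon\ell(f_m)+\rho$. It remains to bound the bracket in (10).

- If $\mathcal F_k\subset\mathcal F_m$, then $s_k\le s_m$ and (11) applies to $f_k$. Since $\operatorname{pen}(k)\ge0$ by (3), the bracket is at most $\varepsilon\ell(f_k)+\rho\le\varepsilon\ell(\hat f_k)+\rho$.
- If $\mathcal F_m\subset\mathcal F_k$, then by (4) the bracket is at most $C_1v(m)+C_2\ell(f_m)\le(\varepsilon C_1+C_2)\ell(f_m)+C_1\rho$.

In both cases, (10) shows that $(1-\varepsilon)\ell(\hat f_k)$ is at most the expression in braces in (5). The first case does not use (4), which gives the last assertion. ∎

### 6.2. Local Rademacher penalties (proof of Corollary 1)

Write $u=t/n$. We use Talagrand's inequality as follows. Let $\mathcal G=-\mathcal G$ be a countable class of $[-1,1]$-valued functions with $\sup_{\mathcal G}Pg^2\le D^2$, and let $Z=\sup_{\mathcal G}(P_n-P)g$. Each of the bounds
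$$Z\le20\,(\mathbb EZ+D\sqrt u+u),\qquad\mathbb EZ\le20\,(Z+D\sqrt u+u)\tag{12}$$
holds with probability at least $1-e^{-t}$. For the constant, apply Theorems 1.1(c) and 1.2(c) of Klein and Rio [6] to the functions $(g-Pg)/2$. With that probability, each one-sided deviation of $Z$ from its mean is at most
$$\sqrt{2u(D^2+4\mathbb EZ)}+6u\le\tfrac12\mathbb EZ+D\sqrt{2u}+10u.$$

The function $U_m$ is bounded, non-decreasing and at least $\overline Ku$, so $0<\delta_m<\infty$. Moreover,
$$U_m(r)\le\frac r{2q}\quad\text{for }r\ge\delta_m,\quad\text{with equality at }r=\delta_m.\tag{13}$$
Indeed, the inequality holds for all $r>\delta_m$ and fails at points $r\le\delta_m$ arbitrarily close to $\delta_m$, so monotonicity gives the equality. In particular, $\delta_m\ge2q\overline Ku\ge40qu$.

**Localization.** This is the standard peeling argument, as in [7]. Let $N=\lfloor\log_q(n/t)\rfloor$. By (12) and (13), there is an event $\Omega$ of probability at least $1-NMe^{-t}$ on which
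$$W_m(q^j\delta_m)\le U_m(q^j\delta_m)\le\tfrac12q^{j-1}\delta_m\qquad\text{for all }m\text{ and }1\le j\le N.$$
The function $W_m$ is non-decreasing and at most $2$, while $q^N\delta_m\ge40$. Hence, on $\Omega$,
$$W_m(r)\le\tfrac12\max\{r,\delta_m\}\qquad\text{for all }m\text{ and }r\ge0.\tag{14}$$
For $r=P(\hat f_m-f_m)$ we have $0\le r\le(P-P_n)(\hat f_m-f_m)\le W_m(r)$. So (14) forces $r\le\delta_m$, and on $\Omega$
$$\hat f_m\in\mathcal F_m(\delta_m),\qquad0\le(P-P_n)(\hat f_m-f_m)\le\delta_m/2.\tag{15}$$

**Proof of (i).** Suppose that $\Omega$ occurs and that $\operatorname{pen}(m)\ge\delta_m$ for all $m$. Since $u\le\delta_m/2$, (15) gives (3) with $c=0$. Write $k=\hat m$. Outside a further event of probability $2Me^{-t}$, the last assertion of Theorem 1 gives the required bound for every $m$ with $\mathcal F_k\subset\mathcal F_m$.

Now let $\mathcal F_m\subset\mathcal F_k$. It suffices to show that $P(\hat f_k-f_m)\le\operatorname{pen}(m)$, and we may assume $Pf_m\le P\hat f_k$. The sublevel set $\mathcal F_k(\delta_k)$ contains $\hat f_k$, so it also contains $f_m$. By (9) and (14),
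$$P(\hat f_k-f_m)\le\operatorname{pen}(m)-\operatorname{pen}(k)+\delta_k/2\le\operatorname{pen}(m).$$

**Proof of (ii).** Fix $m$ and write $\delta=\delta_m$ and $D=D_m(\delta)$. By the equality in (13), $\hat\delta_m\ge\delta$ as soon as $\widehat U_m(\delta)>U_m(\delta)$. So only one radius has to be examined. This reduction is in the spirit of the comparison of sub-root fixed points in [3], Section 4. The inclusion of true sublevel sets in empirical ones is as in [7].

On $\Omega$, (14) and (15) give $P_n(f-\hat f_m)\le\delta+W_m(\delta)\le3\delta/2$ for all $f\in\mathcal F_m(\delta)$. Therefore
$$\mathcal F_m(\delta)\subset\widehat{\mathcal F}_m(\hat c\delta).\tag{16}$$

Let $\mathcal G$ be the deterministic class of differences of two elements of $\mathcal F_m(\delta)$, and let $R=\sup_{g\in\mathcal G}n^{-1}\sum_i\zeta_ig(\xi_i)$. The symmetrization inequality states that $\mathbb EW_m(\delta)\le2\mathbb ER$ (see [7], Section 2.2). The second bound in (12), applied to the sample $(\xi_i,\zeta_i)$, then gives
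$$\mathbb EW_m(\delta)\le40\,(R+D\sqrt u+u)$$
with probability at least $1-e^{-t}$.

Next, fix one $g\in\mathcal G$ with $Pg^2\ge D^2/2$. Apply (7) to $-g^2$, whose variance is at most $Pg^2$. With probability at least $1-e^{-t}$,
$$(P-P_n)g^2\le\sqrt{2uPg^2}+\frac u3\le\frac12Pg^2+\frac{4u}3,\qquad\text{hence}\qquad D\le2\sqrt{P_ng^2}+3\sqrt u.$$

By (16), $R\le\widehat W_m(\hat c\delta)$ and $\sqrt{P_ng^2}\le\widehat D_m(\hat c\delta)$. On the intersection of these two events with $\Omega$,
$$U_m(\delta)\le41\overline K\,(R+D\sqrt u+u)\le164\overline K\big(\widehat W_m(\hat c\delta)+\widehat D_m(\hat c\delta)\sqrt u+u\big)<\widehat U_m(\delta).$$
Over all $m$, the probability of failure is at most $(N+2)Me^{-t}\le\beta$. ∎

### 6.3. Lower bound (proof of Theorem 2)

Take distinct $a,b\in\mathcal X$ and let $\alpha=1/(2n)$. For $j\in\{0,1\}$, let $Q_j$ give the points $(a,1-j)$, $(b,j)$ and $(b,1-j)$ the respective masses
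$$\alpha,\qquad p_+=\tfrac12(1-\alpha)(1+\sqrt\alpha),\qquad p_-=\tfrac12(1-\alpha)(1-\sqrt\alpha).$$
Under $Q_j$, the optimal classifier predicts $1-j$ at $a$ and $j$ at $b$. Thus $f_j-f^\star=\mathbf 1_{x=a}$ almost surely, which gives $\ell(f_j)=\alpha$, $\sigma^2(f_j)\le\alpha$ and $h_j\ge1$. For $n\ge2$,
$$B(Q_j)\le\frac{1/2+\sqrt{\ln n}+\ln n}{n}\le\frac{3\ln n}{n},\qquad\ell(f_{1-j})=(1-\alpha)\sqrt\alpha\ge\frac1{2\sqrt n}.$$
It therefore suffices to find $j$ such that $\mathbb P_{Q_j}(\hat m\ne j)\ge1/16$. This is a two-point testing problem, and we use the classical second-moment change of measure (see [9], Chapter 2).

Let $S$ be the set of the $2^n$ samples in which every $X_i$ equals $b$. For $z\in S$, let $w_j(z)\in[0,1]$ be the probability that the rule does not return $j$ on input $z$. Since $w_0+w_1=1$, some $j$ satisfies $\sum_Sw_j\ge2^{n-1}$. Writing $p(z)=Q_j^{\otimes n}(\{z\})$, the Cauchy–Schwarz inequality gives
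$$4^{n-1}\le\Big(\sum_Sw_j\,p\Big)\Big(\sum_S\frac1p\Big)\le\mathbb P_{Q_j}(\hat m\ne j)\Big(\frac1{p_+}+\frac1{p_-}\Big)^n=\mathbb P_{Q_j}(\hat m\ne j)\,\frac{4^n}{(1-\alpha)^{2n}}.$$
Since $(1-\alpha)^n\ge1-n\alpha=1/2$, the probability is at least $1/16$. The bound in expectation follows because $\ell\ge0$. ∎
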